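\documentclass{amsart}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Dc}{\overline{D_+}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RE}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Density of eigenvalues and the maximum principle]
{Density of eigenvalues of random normal matrices and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Elbau and Felder that the
eigenvalues of the normal matrix model with a cut-off fill the interior
of a polynomial curve uniformly. The main inequality comes from the
maximum principle for the Schwarz function divided by $z$. The density
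converges in $L^1$, and the curve is unique among all smooth simple
closed curves.
\end{abstract}
\maketitle

\section{Introduction}
According to Wiegmann, Zabrodin and their collaborators \cite{WZ,KKMWZ},
the eigenvalues of a large normal $N\times N$ matrix with distribution
\begin{equation}\label{e-model}
Z_N^{-1}\exp\{-(N/t_0)\tr(M^*M-p(M)-p(M)^*)\}\dd M
\end{equation}
should spread evenly over a domain of area $\pi t_0$ having the
coefficients of the polynomial $p$ as exterior harmonic moments. Elbau
and Felder \cite{EF} proved this for small $t_0$, with the spectrum
confined to a compact set $D$. This note contains a simpler proof of
their theorem.

By a \emph{curve} we mean a smooth simple closed curve $\gamma$ running
counterclockwise around the origin. Its interior domain is denoted by
$D_+$, and its \emph{exterior harmonic moments} are the numbers
\begin{equation}\label{e-moments}
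\frac1{2\pi\ii k}\oint_\gamma\bar z\,z^{-k}\dd z,\qquad k\ge1.
\end{equation}
The curve is \emph{polynomial} if it is parametrized on $|w|=1$ by a
finite sum $rw+\sum_{j\ge0}a_jw^{-j}$ with $r>0$. These are the
conventions of \cite[Section 5]{EF}.

\begin{thm}\label{t-main}
Let $D$ be the closure of a bounded open neighbourhood of $0\in\C$, and
let $p(z)=\sum_{k=2}^{n+1}t_kz^k$. Suppose that
$W(z)=|z|^2-2\RE p(z)$ has a non-degenerate absolute minimum on $D$ at
the origin, that is, $|t_2|<\frac12$ and $W>0$ on $D\setminus\{0\}$.
Then there is a $\delta>0$ such that the following holds for
$0<t_0<\delta$.
\begin{enumerate}
\item Exactly one curve $\gamma$ encloses the area $\pi t_0$ and has the
exterior harmonic moments $0,t_2,\dots,t_{n+1},0,0,\dots$. This curve is
polynomial.
\item The expected density of eigenvalues of normal matrices with
spectrum in $D$ and distribution \eqref{e-model} converges in $L^1(D)$
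to $\chi_{D_+}/\pi t_0$ as $N\to\infty$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{EF}, with the hypothesis spelled out as in
\cite[Theorem 6.1]{EF}. The conclusion is slightly stronger than the one
there, where uniqueness is asserted among polynomial curves and the
convergence is weak.

The proof in \cite{EF}, see also \cite{E,VPM}, constructs the equilibrium
measure and shows convergence to it by Johansson's method. To identify
this measure, one has to show that a certain effective potential $E$ is
non-negative outside $\gamma$. This is done by computing $E$ for an
ellipse and then treating three regions separately as $t_0\to0$.
Convergence to the equilibrium measure was later proved for general
potentials by Hedenmalm and Makarov \cite{HM} and, through bounds on
weighted polynomials, by Berman \cite{B}. These theorems describe the
support by an obstacle problem, which still has to be solved in order to
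obtain Theorem \ref{t-main}.

Our main step is a direct proof of the inequality for $E$. The Schwarz
function $S$ satisfies $|S(z)/z|=1$ on $\gamma$ and $|S(z)/z|<1$ on a
small fixed circle. Hence $|S(z)|<|z|$ in between, and this makes $E$
increase along rays. The argument uses no parametrization of $\gamma$
and no asymptotics. It therefore applies to every curve with the given
area and moments, and uniqueness in (i) follows from (ii).

The other ingredients are adapted from earlier work and are proved here
in full. The passage from $E$ to the density follows Berman
\cite[Section 3]{B}; see also \cite[Section 3]{AHM}. As the domain is
given in advance, we can omit the obstacle problem and its regularity
theory. The curve is found by perturbing an ellipse, as in \cite{EF}.
Instead of computing the moment map, we solve the known relation between
$p'$ and the conformal map \cite{KKMWZ}, \cite[Section 5]{EM}, \cite{GM}.
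Maximum principles for combinations of $S(z)$ and $z$ are familiar from
the theory of the Schwarz function, for instance from \cite{S}, but we
know of no earlier use of them for the present inequality.

Section 2 recalls a formula for the density at finite $N$, and Section 3
derives from it a criterion for convergence. The curve is constructed in
Section 4. In Section 5 we verify the criterion and prove Theorem
\ref{t-main}. Section 6 contains some complements.

\section{Eigenvalues and orthogonal polynomials}
Throughout, $D$, $p$ and $W$ are as in Theorem \ref{t-main}, and
$m=N/t_0$. In \eqref{e-model}, $\mathrm dM$ is the volume induced on the
normal matrices by the Euclidean metric. By the standard change of
variables \cite{CZ}, which is also the starting point of \cite{EF}, the
eigenvalues have a joint density on $D^N$ proportional to
\[
\prod_{i<j}|z_i-z_j|^2\prod_{i=1}^N\e^{-mW(z_i)}.
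\]
The expected density of eigenvalues $\rho_N$ is the probability density
of $z_1$. Let $\mathcal P_N$ be the space of polynomials of degree less
than $N$, with the norm $\|q\|^2=\int_D|q|^2\e^{-mW}\dd^2z$.

\begin{lemma}\label{l-density}
For $z\in D$,
\[
\rho_N(z)=\frac1N\,\e^{-mW(z)}
\max\{|q(z)|^2\;:\;q\in\mathcal P_N,\ \|q\|=1\}.
\]
\end{lemma}

\begin{proof}
Let $q_1,\dots,q_N$ be an orthonormal basis of $\mathcal P_N$. The
Vandermonde product is a constant multiple of $\det(q_j(z_i))$. Expand
the squared modulus of this determinant as a sum over pairs of
permutations, and integrate over $z_2,\dots,z_N$ against the weight. By
orthonormality only pairs of equal permutations contribute, so $\rho_N$
is proportional to $\e^{-mW}\sum_j|q_j|^2$. The factor is $1/N$ because
$\rho_N$ has integral one. By the Cauchy--Schwarz inequality and its case
of equality, $\sum_j|q_j(z)|^2$ is the stated maximum.
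\end{proof}

\section{The limiting density}
\begin{definition}
For a curve enclosing the area $\pi t_0$, the \emph{logarithmic
potential} $U$, the \emph{Cauchy transform} $C$ and the \emph{effective
potential} $E$ are
\[
U(z)=\frac2\pi\int_{D_+}\log\Bigl|1-\frac z\zeta\Bigr|\dd^2\zeta,\qquad
C(z)=\frac1\pi\int_{D_+}\frac{\dd^2\zeta}{z-\zeta},\qquad E=W-U.
\]
\end{definition}

As the potential of a bounded density with compact support, $U$ is of
class $C^1$ on $\C$, and $\partial_zU=C$. Outside $\Dc$, $U$ is harmonic
and $C$ is holomorphic. Moreover $U(0)=0$, and
$U(z)=2t_0\log|z|+O(1)$ at infinity.

\begin{thm}\label{t-density}
Suppose that $\Dc$ lies in the interior of $D$, that $E=0$ on $\Dc$, and
that $E>0$ on $D\setminus\Dc$. Then $\rho_N$ converges in $L^1(D)$ to
$\rho=\chi_{D_+}/\pi t_0$.
\end{thm}

\begin{proof}
Let $d>0$ be the distance from $\Dc$ to $\C\setminus D$, and let
$q\in\mathcal P_N$ have norm one. For $a\in\Dc$ we can write
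\[
|q(z)|^2\e^{-mW(z)}=|f(z)|^2\e^{-m|z-a|^2},\qquad
f(z)=q(z)\,\e^{m(p(z)-\bar az+|a|^2/2)}.
\]
Since $f$ is entire, the mean of $|f|^2$ over each circle centred at $a$
is at least $|f(a)|^2$. Hence
\[
1\ge\int_{|z-a|<d}|f(z)|^2\e^{-m|z-a|^2}\dd^2z
\ge\frac\pi m\bigl(1-\e^{-md^2}\bigr)\,|q(a)|^2\e^{-mW(a)}.
\]
As $W=U$ on $\Dc$, this shows that
\begin{equation}\label{e-q}
|q|^2\e^{-mU}\le\frac m{\pi(1-\e^{-md^2})}
\end{equation}
on $\Dc$. The left side is continuous on $\C$. Its logarithm is
subharmonic outside $\Dc$ and tends to $-\infty$ at infinity, because
$\deg q<N=mt_0$. By the maximum principle, \eqref{e-q} holds on all of
$\C$. Lemma \ref{l-density} now gives
\[
\rho_N\le\frac{\e^{-mE}}{\pi t_0\,(1-\e^{-md^2})}\qquad\text{on }D.
\]
As $N\to\infty$, the right side is uniformly bounded on $D$ and tends to
$\rho$ outside the null set $\gamma$. Since $\rho_N$ and $\rho$ both have
integral one, dominated convergence yields
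\[
\int_D|\rho_N-\rho|\dd^2z=2\int_D\max(\rho_N-\rho,0)\dd^2z\to0.\qedhere
\]
\end{proof}

\section{Existence of a polynomial curve}
\begin{thm}\label{t-curve}
For every sufficiently small $t_0>0$ there is a polynomial curve which
encloses the area $\pi t_0$ and has the exterior harmonic moments
$0,t_2,\dots,t_{n+1},0,0,\dots$.
\end{thm}

\begin{proof}
We may assume $n\ge1$, since the $t_k$ are allowed to vanish. We look for
a parametrization
\[
h=rg,\qquad g(w)=w+\sum_{j=0}^nb_jw^{-j},
\]
such that the Laurent polynomial $L(w)$ which equals
$\overline{h(w)}-p'(h(w))$ on $|w|=1$ contains only negative powers of
$w$. No power above $w^n$ occurs in $L$. Writing $[w^j]$ for the
coefficient of $w^j$, the condition is therefore
\begin{equation}\label{e-system}
\bar b_j=[w^j]\sum_{k=2}^{n+1}kt_k\,r^{k-2}g(w)^{k-1},\qquad 0\le j\le n.
\end{equation}
These equations are polynomial in $r$ and in the real and imaginary parts
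of the $b_j$. At $r=0$ they read
\[
\bar b_0=2t_2b_0,\qquad\bar b_1=2t_2,\qquad\bar b_j=0\quad(j\ge2).
\]
Since $|2t_2|<1$, this real affine system has an invertible linear part,
and its solution is $(0,2\bar t_2,0,\dots,0)$. By the implicit function
theorem, \eqref{e-system} has a continuous solution $b(r)$ on an interval
$[0,r_0]$, $r_0>0$, with
\begin{equation}\label{e-small}
|b_0|+\sum_{j=1}^nj|b_j|<1.
\end{equation}

Let $0<r\le r_0$. On the unit circle $|w^{-j}-v^{-j}|\le j|w-v|$, so
\[
|g(w)-g(v)|\ge\Bigl(1-\sum_{j=1}^nj|b_j|\Bigr)|w-v|,
\]
and $h$ is a smooth embedding of the circle. For $|w|\ge1$,
\eqref{e-small} gives $|g(w)-w|<|w|$. Thus $h$ has no zero in $|w|\ge1$,
and the image $\gamma$ of the circle winds once counterclockwise around
the origin. So $\gamma$ is a polynomial curve. For $k\ge1$,
\[
\oint_\gamma\bigl(\bar z-p'(z)\bigr)z^{-k}\dd z
=\oint_{|w|=1}L(w)\,h(w)^{-k}h'(w)\dd w=0,
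\]
because the last integrand is holomorphic in $|w|\ge1$ and is
$O(w^{-2})$ at infinity. By Cauchy's formula, the $k$th moment of
$\gamma$ is therefore the coefficient of $z^k$ in $p$.

Finally, the enclosed area
$\frac1{2\ii}\oint_\gamma\bar z\dd z=\pi r^2(1-\sum_jj|b_j|^2)$ is
positive, is continuous in $r$, and tends to zero with $r$. Hence it
takes all small positive values.
\end{proof}

\section{The effective potential of a curve with given moments}
Since $p'(z)=2t_2z+O(z^2)$ and $|2t_2|<1$, we can fix $\varepsilon>0$
such that the disk $B=\{|z|<\varepsilon\}$ lies in $D$ and
$|p'|<\varepsilon$ on $\partial B$. By compactness there is then an
$\eta>0$, depending only on $p$, $D$ and $\varepsilon$, such that
\begin{equation}\label{e-eta}
|p'(z)|\le\varepsilon-\eta\quad\text{on }\partial B,\qquad
W(z)\ge2\eta|z|\quad\text{on }D\setminus B.
\end{equation}

\begin{thm}\label{t-potential}
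Let $0<t_0<\eta^2/4$, and let $\gamma$ be any curve which encloses the
area $\pi t_0$ and has the exterior harmonic moments
$0,t_2,\dots,t_{n+1},0,0,\dots$. Then $\Dc\subset B$, $E=0$ on $\Dc$, and
$E>0$ on $D\setminus\Dc$.
\end{thm}

\subsection{The Schwarz function}
Put $S=p'+C$. This function is continuous on $\C$ and holomorphic outside
$\Dc$, and
\begin{equation}\label{e-gradient}
\partial_zE(z)=\bar z-S(z).
\end{equation}
The next lemma shows in particular that, outside $\gamma$, $S$ is the
Schwarz function, that is, the holomorphic extension of $\bar z$ from
$\gamma$.

\begin{lemma}\label{l-schwarz}
Under the assumptions of Theorem \ref{t-potential}, we have
$\Dc\subset B$ and
\[
S(z)=\bar z\quad\text{on }\Dc,\qquad
|S(z)|<|z|\quad\text{on }B\setminus\Dc.
\]
\end{lemma}

\begin{proof}
The Cauchy--Pompeiu formula for the function $\bar z$ reads
\begin{equation}\label{e-pompeiu}
\bar z=\frac1{2\pi\ii}\oint_\gamma\frac{\bar\zeta\dd\zeta}{\zeta-z}+C(z),
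\qquad z\in D_+.
\end{equation}
The first term on the right is holomorphic in $D_+$, and by
\eqref{e-moments} its Taylor series at $0$ is that of $p'$. So
$S(z)=\bar z$ on $D_+$, and by continuity on $\Dc$.

Among all sets of area $\pi t_0$, the integral of $1/|z-\zeta|$ is
largest on the disk centred at $z$. This gives the classical bound
\begin{equation}\label{e-cauchy}
|C(z)|\le\frac1\pi\int_{|\zeta|<\sqrt{t_0}}\frac{\dd^2\zeta}{|\zeta|}
=2\sqrt{t_0}<\eta,\qquad z\in\C.
\end{equation}
With \eqref{e-eta} it follows that $|S(z)|<|z|$ on $\partial B$. Since
$|S(z)|=|z|$ on $\Dc$, this set does not meet $\partial B$. It is
connected and contains $0$, so it lies in $B$.

The function $S(z)/z$ is holomorphic in the ring domain $B\setminus\Dc$
and continuous on its closure. Its modulus is $1$ on $\gamma$ and less
than $1$ on $\partial B$. In particular it is not constant, and by the
maximum principle its modulus is less than $1$ throughout the ring.
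\end{proof}

\subsection{The proof of Theorem \ref{t-potential}}
By \eqref{e-gradient} and Lemma \ref{l-schwarz}, the gradient of the real
function $E$ vanishes in $D_+$. Hence $E=E(0)=0$ on $\Dc$.

Let $z\in B\setminus\Dc$. For $0\le s\le1$,
\[
\frac{\mathrm d}{\mathrm ds}E(sz)=2\RE\bigl(z\,(s\bar z-S(sz))\bigr)
\ge2|z|\bigl(|sz|-|S(sz)|\bigr).
\]
By Lemma \ref{l-schwarz} the right side is non-negative, and it is
positive near $s=1$. So $E(z)>E(0)=0$.

Let $z\in D\setminus B$. By \eqref{e-cauchy} we have
$|\nabla U|=2|C|<2\eta$ everywhere, and $U(0)=0$. With \eqref{e-eta} this
gives $U(z)<2\eta|z|\le W(z)$, so again $E(z)>0$. \qed

\subsection{The proof of Theorem \ref{t-main}}
Choose $0<\delta\le\eta^2/4$ such that Theorem \ref{t-curve} applies to
all $0<t_0<\delta$. It provides a polynomial curve with the required area
and moments. For every curve with this area and these moments, Theorems
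\ref{t-potential} and \ref{t-density} show that
$\rho_N\to\chi_{D_+}/\pi t_0$ in $L^1(D)$, which proves (ii). But
$\rho_N$ is defined without reference to a curve. So all such curves have
the same set $\Dc$, namely the support of the limit measure, and they all
coincide with its boundary. This proves (i). \qed

\section{Discussion}
The convention that curves surround the origin does not restrict the
uniqueness statement. Suppose that the origin lies outside $\gamma$ and
that the integrals \eqref{e-moments} have the prescribed values. For $z$
outside $\gamma$, formula \eqref{e-pompeiu} holds with $0$ on the left
side, so $C=-p'$ in the exterior domain. This is impossible, since
$zC(z)\to t_0>0$ at infinity.

The equilibrium measure played no role in the proof, but it is identified
along the way. The conclusions of Theorem \ref{t-potential} contain
Frostman's conditions for the potential $W/t_0$ on $D$, as stated in
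\cite[Corollary 3.5]{EF}, and so \cite[Theorem 6.1]{EF} is recovered as
well.

The smallness of $t_0$ enters twice. In Section 5 it is the explicit
condition $t_0<\eta^2/4$. The threshold in Section 4 comes from the
implicit function theorem and is needed only for existence. We make no
claim that either reaches the value of $t_0$ at which the curve becomes
singular.

\end{document}
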